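\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
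\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Multivariate Berry-Esseen Bounds \\ in Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons which start in a product state and evolve with a mean field Hamiltonian, allowing for Coulomb interactions. Buchholz, Saffirio and Schlein proved a multivariate central limit theorem for one-particle observables in this system, with error $N^{-1/2}$ for smooth test functions and $N^{-1/12}$ for the probability of an interval. We obtain the optimal rate $N^{-1/2}$ for all test functions of bounded variation, and in particular for products of spectral projections of non-commuting observables. The result holds for initial orbitals in $H^1$, for arbitrary bounded observables, and for a class of unbounded observables with finite third moments. For commuting observables the same rate holds uniformly over convex sets. We also show that the non-degeneracy of the covariance matrix cannot be dropped: without it, the optimal exponent is $1/6$.
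\end{abstract}

\section{Introduction}

The state of $N$ bosons in three dimensions is a unit vector in $L^2_s(\R^{3N})$, the space of square integrable functions that are symmetric in the $N$ particle positions. This paper is about the speed at which the statistics of such a system become Gaussian as $N \to \infty$.

\medskip

{\it Mean field dynamics.} We consider the Hamiltonian
\[ H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac1N \sum_{i<j}^N V(x_i-x_j) \]
with a real and even potential such that
\begin{equation}\label{eq:V} V^2 \le D(1-\Delta) \end{equation}
for some $D>0$. Coulomb potentials of either sign are included. Given $\ph \in H^1(\R^3)$ with $\|\ph\|=1$, let $\psi_{N,t} = e^{-iH_Nt}\ph^{\otimes N}$. The reduced densities of $\psi_{N,t}$ are close to those of $\ph_t^{\otimes N}$ (see \cite{RoS,CLS}), where $\ph_t$ solves the Hartree equation
\[ i\partial_t \ph_t = h_t \ph_t, \qquad h_t = -\Delta + V*|\ph_t|^2, \qquad \ph_0=\ph . \]
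We write $q_t = 1-|\ph_t\ra\la\ph_t|$ and $\E_{\psi_{N,t}} A = \la \psi_{N,t}, A\psi_{N,t}\ra$.

\medskip

{\it Fluctuations and their covariance.} For self-adjoint operators $O_1,\dots,O_k$ on $L^2(\R^3)$ with $\ph_t$ in their domains, set
\begin{equation}\label{eq:cO}
\cO_{j,t} = \frac{1}{\sqrt N}\sum_{i=1}^N \big( O_j^{(i)} - \la \ph_t,O_j\ph_t\ra \big), \qquad v_{j,t} = q_tO_j\ph_t .
\end{equation}
The superscript $(i)$ indicates the particle on which an operator acts. The limiting behaviour of the $\cO_{j,t}$ is governed by the real-linear equation
\begin{equation}\label{eq:lin}
i\partial_s w_s = h_sw_s + 2i\, q_s\big[ \ph_s \, V * \im (\ol{\ph_s}\, q_sw_s) \big] .
\end{equation}
Let $L_t$ be the bounded, invertible, real-linear map on $L^2(\R^3)$ which sends $w_t$ to $w_0$. We define a complex symmetric $k\times k$ matrix $\Sigma(t)$ and an operator $\gamma_t \ge 0$ by
\begin{equation}\label{eq:Sigma}
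\Sigma_{ij}(t) = \Sigma_{ji}(t) = \la L_tv_{i,t}, L_tv_{j,t}\ra \quad (i\le j), \qquad \la w,\gamma_tw\ra = \tfrac14 \| L_tw + iL_t(iw)\|^2 .
\end{equation}
The operator $\gamma_t$ is the one-particle density of the excitations in Bogoliubov theory. It satisfies $\gamma_0=0$ and $\tr (1-\Delta)\gamma_t \le Ce^{K|t|}$; see Section \ref{sec:fock}. If $\re\Sigma(t)>0$, we denote by
\[ G_t(x) = \frac{e^{-\frac12 x\cdot\Sigma(t)^{-1}x}}{\sqrt{(2\pi)^k\det\Sigma(t)}} \]
the complex Gaussian density with $\int e^{i\tau\cdot x}G_t(x)dx = e^{-\tau\cdot\Sigma(t)\tau/2}$.

\medskip

{\it Known rates of convergence.} Ben Arous, Kirkpatrick and Schlein \cite{BKS} proved the central limit theorem for $k=1$. Buchholz, Saffirio and Schlein \cite{BSS} treated general $k$. They assume that $\re \Sigma(t)>0$, that $\ph\in H^2$ and that the $O_j$ are bounded on $L^2$, $H^1$ and $H^2$. They then show that $\E_{\psi_{N,t}} f_1(\cO_{1,t})\cdots f_k(\cO_{k,t})$ differs from the corresponding integral against $G_t$ by at most
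\begin{equation}\label{eq:BSS}
\frac{Ce^{K|t|}}{\sqrt N}\prod_{j=1}^k \int |\wh f_j(\tau)| \big(1+|\tau|^5+N^{-1}\tau^8+N^{-2}\tau^{10}\big)d\tau .
\end{equation}
Because of the powers of $\tau$, much of this rate is lost for indicator functions. For $k=1$, the rates obtained in \cite{BSS} are $N^{-1/12}$ for bounded intervals and $N^{-1/18}$ for half-lines.

Central limit theorems have since been proved for more singular scalings \cite{R,COS} and for ground states \cite{RaS}. Lemm and Rademacher \cite{LR} gave another multivariate version, from which Bhattarai \cite{Bh} deduced the rate $N^{-1/17}$ for distribution functions away from the origin, locally uniformly in time. The best exponent for probabilities in the mean field Bose gas that we know of is due to Bo{\ss}mann and Petrat \cite{BP}. For the ground state they expand the characteristic function to all orders in $N^{-1/2}$. The leading order gives the rate $N^{-1/8}$, and the full expansion gives $N^{-\alpha}$ for every $\alpha<1/6$.

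For independent random variables with three moments, on the other hand, the rate is $N^{-1/2}$, both for intervals \cite{Be,Es} and for convex sets \cite{Sa}. For quantum central limit theorems in other settings, and for their rates, see \cite{JPP,BDLR,BGM,CBGAS}.

\medskip

{\it The optimal multivariate bound.} We measure test functions $f:\R\to\mathbb C$ in the norm
\[ \|f\|_{\rm var} = \sup_{x}|f(x)| + \sup_{a}\Var(f;[a,a+1]), \]
where $\Var$ is the total variation. The indicator function of any interval has norm at most $3$. We say that a self-adjoint operator $\Lambda\ge1$ {\it dominates} $O_1,\dots,O_k$ if it commutes with every $O_j$ and $\|O_j\Lambda^{-1}\|\le1$. (Commutativity of unbounded operators always refers to their spectral projections.) Bounded operators are dominated by a constant, and commuting operators are dominated by $1+\sum_j|O_j|$.

\begin{thm}\label{thm:main}
Let $V$ satisfy (\ref{eq:V}), let $\ph\in H^1(\R^3)$ be normalized and let $t\in\R$. Let $O_1,\dots,O_k$ be self-adjoint operators, dominated by an operator $\Lambda$ with
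\begin{equation}\label{eq:Rt} R_t := \|\Lambda^{3/2}\ph_t\|^2 + \tr\Lambda\gamma_t<\infty . \end{equation}
Assume that the smallest eigenvalue $\lambda_t$ of $\re\Sigma(t)$ is positive. Then, for all $N\ge2$,
\begin{equation}\label{eq:main}
\Big| \E_{\psi_{N,t}} f_1(\cO_{1,t})\cdots f_k(\cO_{k,t}) - \int f_1(x_1)\cdots f_k(x_k)\,G_t(x)\,dx \Big| \le \frac{C_t}{\sqrt N}\prod_{j=1}^k\|f_j\|_{\rm var} .
\end{equation}
If $O_1,\dots,O_k$ commute, then $G_t$ is a probability density, and for every convex Borel set $\cC\subset\R^k$
\begin{equation}\label{eq:convex}
\Big| \P_{\psi_{N,t}}\big( (\cO_{1,t},\dots,\cO_{k,t})\in\cC\big) - \int_\cC G_t(x)\,dx\Big| \le \frac{C_t}{\sqrt N} .
\end{equation}
Here $C_t = Ce^{K|t|}+C(R_t+\lambda_t^{-1})^\kappa$, where $\kappa$ depends only on $k$, and $C,K$ depend only on $k$, $D$ and $\|\ph\|_{H^1}$.
\end{thm}

{\it Remarks:}
\begin{itemize}
\item[i)] For bounded $O_1,\dots,O_k$, condition (\ref{eq:Rt}) always holds, and $R_t$ grows at most exponentially in $|t|$. No regularity of the observables is required.
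\item[ii)] The matrix $\Sigma(t)$ is the one of \cite{BSS}; we check this in Section \ref{sec:fock}. Since $\|f\|_{\rm var}\le C\int|\wh f(\tau)|(1+|\tau|)d\tau$, at each fixed time (\ref{eq:main}) contains (\ref{eq:BSS}), up to the value of the constant. For discontinuous test functions the constant has to depend on $\lambda_t$, as Corollary \ref{cor:BE} shows.
\item[iii)] We have $\lambda_t>0$ if and only if $v_{1,t},\dots,v_{k,t}$ are linearly independent over $\R$. Equivalently, $\ph_t$ is not an eigenvector of any non-trivial real combination of the $O_j$.
\item[iv)] For commuting observables and $t=0$, (\ref{eq:Rt}) is the classical third moment condition. The term $\tr\Lambda\gamma_t$ is finite at all times if $\Lambda\le C(1-\Delta)$. For example, (\ref{eq:convex}) applies to the three components of the momentum whenever $\ph_t\in H^{3/2}$. Unbounded families without a dominating operator, such as position together with momentum, are not covered.
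\end{itemize}

For one observable we obtain a Berry-Esseen theorem. Its rate cannot be improved for any interaction or at any time.

\begin{cor}[Optimal Berry-Esseen bound]\label{cor:BE}
Let $V$ and $\ph$ be as in Theorem \ref{thm:main}. Let $O$ be a bounded self-adjoint operator with $\sigma_t := \|L_tq_tO\ph_t\|>0$, define $\cO_t$ as in (\ref{eq:cO}), and let $Z$ be a standard Gaussian variable. Then
\[ \delta_N := \sup_{x\in\R}\big| \P_{\psi_{N,t}}(\cO_t\le x) - \P(\sigma_tZ\le x)\big| \le \frac{Ce^{K|t|}}{\sqrt N}\Big(1+\frac{\|O\|}{\sigma_t}\Big)^{2\kappa} . \]
If $O$ is an orthogonal projection, then $\liminf_{N\to\infty}\sqrt N\,\delta_N\ge (8\pi\sigma_t^2)^{-1/2}$.
\end{cor}

\begin{proof}
By scaling we may assume $\|O\|=1$. The upper bound is then (\ref{eq:main}) with $k=1$ and $\Lambda=1$. If $O$ is a projection, the spectrum of $\cO_t$ lies in a translate of $N^{-1/2}\Z$. Its distribution function is therefore constant on an interval of length $N^{-1/2}$ containing the origin. On this interval the distribution function of $\sigma_tZ$ increases by $(1+o(1))(2\pi N\sigma_t^2)^{-1/2}$.
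\end{proof}

{\it Degenerate covariance.} For smooth test functions the rate $N^{-1/2}$ does not require $\re\Sigma(t)>0$; see Remark iii) after Theorem 1.1 in \cite{BSS}. One might expect the same for (\ref{eq:main}), as long as each $\cO_{j,t}$ separately has a non-degenerate limit. This is false. In the next theorem the limit is written in terms of the field operators $\phi$ and the quasi-free state $\chi_t$ of Section \ref{sec:fock}. It equals the Gaussian integral in (\ref{eq:main}) when $\re\Sigma(t)>0$.

\begin{thm}\label{thm:deg}
In the assumptions of Theorem \ref{thm:main}, replace $\lambda_t>0$ by $\Sigma_{jj}(t)>0$ for all $j$. Let
\[ e_N(f_1,\dots,f_k) = \E_{\psi_{N,t}} f_1(\cO_{1,t})\cdots f_k(\cO_{k,t}) - \big\la\chi_t, f_1(\phi(v_{1,t}))\cdots f_k(\phi(v_{k,t}))\chi_t\big\ra . \]
There is a constant $C$, independent of $N\ge2$ and of the $f_j$, such that
\begin{equation}\label{eq:deg}
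|e_N(f_1,\dots,f_k)| \le C\,\frac{(\log N)^{k-1}}{N^{1/6}}\prod_{j=1}^k\big(\|f_j\|_{L^1}+\Var(f_j;\R)\big) .
\end{equation}
The exponent $1/6$ is optimal. For $k=2$ and $t=0$ there are admissible operators $O_1,O_2$ of rank two and $c>0$ such that, for all large $N$,
\begin{equation}\label{eq:deg-low} \sup\big\{ |e_N(1_{I_1},1_{I_2})| : I_1,I_2 \text{ bounded intervals}\big\} \ge cN^{-1/6} . \end{equation}
\end{thm}

We have not determined the best power of the logarithm in (\ref{eq:deg}).

\medskip

{\it Ideas of the proof.} We use the norm approximation of Lewin, Nam and Schlein \cite{LNS} to replace $\psi_{N,t}$ by a condensate with quasi-free excitations. The task is then to control the characteristic function up to frequencies of order $\sqrt N$, with an error that decays in the frequency. The decay comes from the fact that states condensed in different orbitals are almost orthogonal (Lemma \ref{lem:unitary}). The factor $N^{-1/2}$ comes from a differential equation for the characteristic function, a device used by Tikhomirov \cite{T} for weakly dependent random variables. The classical smoothing inequalities rely on positivity and do not apply to non-commuting observables. We replace them by a second use of almost orthogonality, which allows us to sum the frequencies of a step function in $\ell^2$ and so avoids logarithmic losses.

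Section \ref{sec:fock} recalls the Fock space description of the excitations. Section \ref{sec:est} contains the estimates on condensed states and the norm approximation. Theorems \ref{thm:main} and \ref{thm:deg} are proved in Sections \ref{sec:main} and \ref{sec:deg}. Appendix \ref{app} treats ground states and answers a question from \cite{BP}.

\section{Fock space and Bogoliubov dynamics}\label{sec:fock}

Let $\fh=L^2(\R^3)$, let $\fh^n$ be its $n$-th symmetric tensor power, and let $\cF=\bigoplus_{n\ge0}\fh^n$, with vacuum $\Omega$. Inner products are antilinear in the first argument. The creation and annihilation operators satisfy $[a(f),a^*(g)]=\la f,g\ra$, and we set $\phi(f)=a(f)+a^*(f)$. For an operator $A$ on $\fh$, the operators $d\Gamma(A)$ and $\Gamma(A)$ act on $\fh^n$ as $\sum_iA^{(i)}$ and $A^{\otimes n}$.

Fix a unit vector $\ph\in\fh$. We write
\[ p=|\ph\ra\la\ph|,\qquad q=1-p,\qquad \cN=d\Gamma(q),\qquad \|\Phi\|_m=\|(\cN+1)^m\Phi\| \quad (m=0,1,\dots). \]
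Thus $\cN$ counts the particles outside the condensate. Let $\cF_\perp\subset\cF$ be the Fock space over $q\fh$. Following \cite{LNSS}, we define $J:\cF_\perp\to\fh^N$ by
\[ J\xi=\sum_{n=0}^N\frac{a^*(\ph)^{N-n}}{\sqrt{(N-n)!}}\,\xi^{(n)} . \]
Then $J^*J=1(\cN\le N)$ and $\cN J=J\cN$. With $\cS=(N-\cN)_+^{1/2}$ we have, for $f,g\perp\ph$,
\begin{equation}\label{eq:J}
a^*(f)a(g)J=Ja^*(f)a(g),\quad a^*(f)a(\ph)J=Ja^*(f)\cS,\quad a^*(\ph)a(f)J=J\cS a(f).
\end{equation}

A Bogoliubov transformation is a unitary $\cU$ on $\cF$ such that $\cU^*\phi(f)\,\cU=\phi(Lf)$ for a bounded, invertible, real-linear map $L$ on $\fh$. We call $\chi\in\cF_\perp$ {\it quasi-free} if $\chi=\cU\Omega$ for such a $\cU$. Its one-particle density $\gamma$, defined by $\la f,\gamma f\ra=\|a(f)\chi\|^2$, is trace class. By the standard bound on powers of the number operator under Bogoliubov transformations \cite[Lemma 4.4]{BPPS},
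\begin{equation}\label{eq:mom}
\|\cU\xi\|_m\le C_m(1+\tr\gamma)^m\|\xi\| \qquad\text{for all }\xi\in\fh^0\oplus\fh^1 .
\end{equation}

\begin{lem}\label{lem:qf}
Let $\chi\in\cF_\perp$ be quasi-free.
\begin{itemize}
\item[a)] For every self-adjoint $A\ge0$ on $\fh$,
\[ N\,\|(A^{1/2}q)^{(1)}\cN^mJ\chi\|^2\le C_m(1+\tr\gamma)^{2m}\tr A\gamma . \]
\item[b)] For every $v\perp\ph$ we have $\|Lv\|^2\le4(1+\tr\gamma)\|v\|^2$, and there is $g\perp\ph$ such that
\[ \big(a(v-g)+a^*(g)\big)\chi=0,\qquad |g\ra\la g|\le\|Lv\|^2\gamma, \]
and $\la Lv,Lw\ra=\la v,w\ra-2\re\la g,w\ra$ for all $w\in\fh$.
\end{itemize}
\end{lem}

\begin{proof}
Since $2a(f)=\phi(f)+i\phi(if)$, we have
\begin{equation}\label{eq:achi} a(f)\chi=\cU\xi, \qquad \xi=\tfrac12\big(Lf+iL(if)\big)\in\fh^1 . \end{equation}
Hence $\|a(f)\chi\|_m\le C_m(1+\tr\gamma)^m\|a(f)\chi\|$ by (\ref{eq:mom}). If $A$ is bounded and $(e_i)$ is an orthonormal basis, (\ref{eq:J}) bounds the left side in a) by $\sum_i\|a(A^{1/2}e_i)\chi\|_m^2$. This gives a) for bounded $A$, and monotone convergence gives it in general.

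The first claim in b) follows from $\|Lv\|=\|\phi(v)\chi\|$. The operator $b=\cU a(Lv)\,\cU^*$ is a complex combination of field operators, and $b+b^*=\phi(v)$. So $b=a(v-g)+a^*(g)$ for some $g\in\fh$. Moreover $b\chi=0$ and $\|b^*\chi\|=\|Lv\|$. Therefore
\[ |\la f,g\ra|=|\la\chi,[a(f),b]\chi\ra|=|\la b^*\chi,a(f)\chi\ra|\le\|Lv\|\,\|a(f)\chi\| . \]
This is the asserted operator inequality, and the choice $f=\ph$ shows that $g\perp\ph$. Finally,
\[ \la Lv,Lw\ra=\la\chi,\phi(v)\phi(w)\chi\ra=\la\chi,[b,\phi(w)]\chi\ra=\la v-g,w\ra-\la w,g\ra . \qedhere \]
\end{proof}

We now let the condensate evolve. By (\ref{eq:V}) and conservation of the Hartree energy,
\begin{equation}\label{eq:Vphi} \sup_{t,x}\|V(x-\cdot)\ph_t\|\le \sqrt D\,\sup_t\|\ph_t\|_{H^1}\le C . \end{equation}
Let $K_{1,t}=q_t\wt K_{1,t}q_t$, where $\wt K_{1,t}$ has the integral kernel $\ph_t(x)V(x-y)\ol{\ph_t}(y)$. Let $K_{2,t}\in\fh^2$ be the image of $V(x-y)\ph_t(x)\ph_t(y)$ under $q_t\otimes q_t$. By (\ref{eq:Vphi}), the norms $\|K_{1,t}\|$, $\|K_{2,t}\|_{L^2}$ and $\|V*|\ph_t|^2\|_\infty$ are bounded uniformly in $t$. We set
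\[ \cQ_t=d\Gamma(K_{1,t})+\cP_t+\cP_t^*,\qquad \cP_t=\frac12\int K_{2,t}(x,y)\,a_x^*a_y^*\,dxdy . \]

\begin{prop}[Theorem 7 in \cite{LNS}]\label{prop:LNS}
Assume (\ref{eq:V}) and $\ph\in H^1(\R^3)$. The Schr\"odinger equation with generator $d\Gamma(h_t)+\cQ_t$ is well posed on the form domain of $d\Gamma(1-\Delta)$. Let $\cU_t$ be its unitary propagator from time $0$ to time $t$. Then $\chi_t=\cU_t\Omega$ satisfies $a(\ph_t)\chi_t=0$ and
\begin{equation}\label{eq:kin} \la\chi_t,d\Gamma(1-\Delta)\chi_t\ra\le Ce^{K|t|}, \end{equation}
with $C,K$ depending only on $D$ and $\|\ph\|_{H^1}$.
\end{prop}

(In \cite{LNS} a time-dependent constant is subtracted from $h_t$, which amounts to a change of gauge.) Since the generator is quadratic, $\cU_t$ is a Bogoliubov transformation; see \cite[Theorem 2.2]{BKS} and \cite{BPPS}. Commuting the generator with a field operator shows that $\cU_s^*\phi(w_s)\,\cU_s$ is independent of $s$ when
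\[ i\partial_sw_s=(h_s+K_{1,s})w_s-\int K_{2,s}(\cdot,y)\ol{w_s}(y)\,dy . \]
This is equation (\ref{eq:lin}). Hence $\chi_t$ is quasi-free with $L=L_t$. By (\ref{eq:achi}), its one-particle density is the operator $\gamma_t$ of (\ref{eq:Sigma}).

The covariance in \cite{BSS} has the entries $\la q_0\wt L_tO_i\ph_t,q_0\wt L_tO_j\ph_t\ra$ for $i\le j$, where $\wt L_t$ is defined like $L_t$, but with the projections $q_s$ removed from (\ref{eq:lin}). The equation without projections conserves $\im\la\ph_s,w_s\ra$. For $w_t=O_j\ph_t$, the difference $w_s-q_sw_s$ is therefore a real multiple of $\ph_s$ at all times. Since $i\partial_sq_s=[h_s,q_s]$, it follows that $q_sw_s$ solves (\ref{eq:lin}). Thus $q_0\wt L_tO_j\ph_t=L_tv_{j,t}$, and the two covariance matrices agree.

\section{Preliminary estimates}\label{sec:est}

In the next three lemmas $\ph$ is any unit vector. The vectors $\Phi,\Phi'$ belong to $\fK\otimes\fh^n$, where $n\ge1$ and $\fK$ is an auxiliary Hilbert space on which $d\Gamma$, $\Gamma$ and $\cN$ act trivially. The constants $C_m$ depend only on $m$.

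\begin{lem}\label{lem:one}
For every bounded operator $A$ on $\fh$,
\[ \big\|\big(d\Gamma(A)-n\la\ph,A\ph\ra\big)\Phi\big\|_m\le C_m\big(\sqrt n\|A\ph\|+\sqrt n\|A^*\ph\|+\|A\|\big)\|\Phi\|_{m+1} . \]
\end{lem}

\begin{proof}
The operator on the left equals
\[ a^*(qA\ph)a(\ph)+a^*(\ph)a(qA^*\ph)+\big(d\Gamma(qAq)-\la\ph,A\ph\ra\cN\big) . \]
The three terms change $\cN$ by $1$, $-1$ and $0$. On the eigenspace $\cN=r$, their norms are at most $\sqrt{n(r+1)}\|A\ph\|$, $\sqrt{nr}\|A^*\ph\|$ and $2r\|A\|$.
\end{proof}

The next lemma describes what happens when a unitary moves the condensate. The second estimate is the source of the decay of characteristic functions.

\begin{lem}\label{lem:unitary}
Let $u$ be unitary on $\fh$ and let $d=\sqrt n\,\|qu\ph\|$. Then
\begin{align}
\|\Gamma(u)\Phi\|_m&\le C_m(1+d)^{2m}\|\Phi\|_m, \label{eq:prop}\\
|\la\Phi',\Gamma(u)\Phi\ra|&\le C_m(1+d)^{-m}\|\Phi'\|_m\|\Phi\|_m . \label{eq:decay}
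\end{align}
\end{lem}

\begin{proof}
We have $\Gamma(u)^*\cN\,\Gamma(u)=d\Gamma(A)$ with the projection $A=u^*qu$, and $n\la\ph,A\ph\ra=n\|A\ph\|^2=d^2$. Applying Lemma \ref{lem:one} $m$ times gives (\ref{eq:prop}).

The operator $upu^*-p$ has trace norm $2\|qu\ph\|$. Its sign $B$ is self-adjoint, with $\|B\|\le1$ and $\la u\ph,Bu\ph\ra-\la\ph,B\ph\ra=2\|qu\ph\|$. Put
\[ X=\frac{d\Gamma(B)-n\la\ph,B\ph\ra}{\sqrt n},\qquad Y=\frac{d\Gamma(u^*Bu)-n\la\ph,u^*Bu\ph\ra}{\sqrt n} . \]
Then $X\Gamma(u)-\Gamma(u)Y=2d\,\Gamma(u)$. Iterating this identity, we find
\[ (2d)^m\la\Phi',\Gamma(u)\Phi\ra=\sum_{l=0}^m(-1)^l\binom ml\la X^{m-l}\Phi',\Gamma(u)Y^l\Phi\ra . \]
By Lemma \ref{lem:one}, the right side is bounded by $C_m\|\Phi'\|_m\|\Phi\|_m$. Together with the trivial bound for $d\le1$, this proves (\ref{eq:decay}).
\end{proof}

We use the convention $\wh F(\tau)=\int e^{-i\tau\cdot x}F(x)dx$. The {\it spectrum} of a bounded continuous function $F$ is the support of the distribution $\wh F$.

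\begin{lem}\label{lem:band}
Let $A$ be self-adjoint with $1+\sqrt n\|A\ph\|+\|A\|\le b$. If $F$ is a bounded continuous function with spectrum in $[-1,1]$, then
\[ \|F(d\Gamma(A))\Phi\|_m\le C_mb^{2m+2}\|F\|_\infty\|\Phi\|_{m+2} . \]
\end{lem}

\begin{proof}
The assumptions on $F$ are translation invariant, so we may replace $d\Gamma(A)$ by $Y=d\Gamma(A)-n\la\ph,A\ph\ra$. Fix $\theta$ with $\wh\theta\in C_c^\infty((-2,2))$ and $\wh\theta=1$ near $[-1,1]$. Then $F(Y)=\int F(x)\theta(Y-x)dx$, and
\[ (1+x^2)\,\theta(Y-x)=\frac1{2\pi}\int e^{-isx}(1-\partial_s^2)\big[\wh\theta(s)e^{isY}\big]ds . \]
Up to a phase, $e^{isY}$ equals $\Gamma(e^{isA})$, and $\sqrt n\|qe^{isA}\ph\|\le|s|b$. Hence (\ref{eq:prop}) and Lemma \ref{lem:one} give $\|\theta(Y-x)\Phi\|_m\le C_mb^{2m+2}(1+x^2)^{-1}\|\Phi\|_{m+2}$. It remains to integrate over $x$.
\end{proof}

We also need the norm approximation of \cite{LNS} with its optimal rate. This rate is indicated in \cite[Remark 3]{LNS}. It was proved by Mitrouskas, Petrat and Pickl \cite{MPP} for $\ph\in H^2$ and coupling constant $1/(N-1)$. Since we assume only $\ph\in H^1$, we include a proof, based on the same decomposition of the interaction.

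\begin{prop}\label{prop:norm}
Assume (\ref{eq:V}) and $\ph\in H^1(\R^3)$, and let $J_t$ be the map $J$ associated with $\ph_t$. There are phases $\vartheta_{N,t}\in\R$ such that
\[ \|e^{i\vartheta_{N,t}}\psi_{N,t}-J_t\chi_t\|\le Ce^{K|t|}N^{-1/2}, \]
with $C,K$ depending only on $D$ and $\|\ph\|_{H^1}$.
\end{prop}

\begin{proof}
Let $U_t=V*|\ph_t|^2$, $\mu_t=\la\ph_t,U_t\ph_t\ra$ and $W_t(x,y)=V(x-y)-U_t(x)-U_t(y)+\mu_t$. Then
\[ H_N=d\Gamma(h_t)+\cW_t-\tfrac12(N+1)\mu_t,\qquad \cW_t=\frac1N\sum_{i<j}W_t(x_i,x_j)-\frac1Nd\Gamma(U_t-\mu_t) . \]
We choose $\vartheta_{N,t}$, with $\vartheta_{N,0}=0$, so as to remove the scalar term, and we set $r_t=e^{i\vartheta_{N,t}}\psi_{N,t}-J_t\chi_t$. Both terms of $r_t$ lie in $H^1(\R^{3N})$, where $\cW_t$ is defined and symmetric. Let $S_t$ be the unitary propagator of $h_t$ on $\fh$. Since $\ph_t=S_t\ph$, we have $\Gamma(S_t)^*J_t=J_0\Gamma(S_t)^*$. Duhamel's formula for $\psi_{N,t}$ and for $\chi_t$ therefore gives
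\[ \Gamma(S_t)^*r_t=-i\int_0^t\Gamma(S_s)^*\big[\cW_sr_s+(\cW_sJ_s-J_s\cQ_s)\chi_s\big]ds . \]
As $\la r_s,\cW_sr_s\ra$ is real, it follows that $\|r_t\|\le\big|\int_0^t\|(\cW_sJ_s-J_s\cQ_s)\chi_s\|ds\big|$. We estimate the integrand, dropping the time index and writing $\Psi=J\chi$.

By Lemma \ref{lem:one}, $N^{-1}\|d\Gamma(U-\mu)\Psi\|\le CN^{-1/2}\|\chi\|_1$. In the two-body part of $\cW$ we insert $1=p+q$ for both particles, on both sides of $W$. By the definition of $W$, every term in which one particle has $p$ on both sides vanishes. What remains is $\cW_2+\cW_3+\cW_4$, where $\cW_l$ collects the terms with $l$ factors $q$. First,
\[ \cW_2=N^{-1}\big[d\Gamma(K_1)a^*(\ph)a(\ph)+\cP a(\ph)^2+a^*(\ph)^2\cP^*\big] . \]
If $\xi\in\cF_\perp$ has $n$ particles, then $\cW_2J\xi=J(c_0\,d\Gamma(K_1)+c_+\cP+c_-\cP^*)\xi$. The coefficients vanish for $n>N$, while for $n\le N$
\[ Nc_0=N-n,\quad Nc_+=\sqrt{(N-n)(N-n-1)},\quad Nc_-=\sqrt{(N-n+1)(N-n+2)} . \]
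In all cases they differ from $1$ by at most $(n+2)/N$. Hence $\|(\cW_2J-J\cQ)\chi\|\le CN^{-1}\|\chi\|_2$.

For the other two terms we use that every $\Phi\in\fh^N$ satisfies
\[ \|q^{(1)}\Phi\|=N^{-1/2}\|\cN^{1/2}\Phi\|,\qquad \|q^{(1)}q^{(2)}\Phi\|\le N^{-1}\|\cN\Phi\| . \]
The operator $\cW_3$ is self-adjoint and changes $\cN$ by $\pm1$. By (\ref{eq:Vphi}), $\|W(x_1,x_2)p^{(2)}\|\le C$. For unit vectors with $\cN\Phi=n\Phi$ and $\cN\Phi'=(n+1)\Phi'$ we thus have
\[ |\la\Phi',\cW_3\Phi\ra|\le CN\|q^{(1)}q^{(2)}\Phi'\|\,\|q^{(1)}\Phi\|\le CN^{-1/2}(n+1)^{3/2} . \]
So $\|\cW_3\Psi\|\le CN^{-1/2}\|\chi\|_2$. Finally, $\cW_4$ commutes with $\cN$, and $W(x_1,x_2)^2\le C(1-\Delta_{x_1})$. For every $\Phi'\in\fh^N$ this gives
\[ |\la\Phi',\cW_4\Psi\ra|\le CN\,\|q^{(1)}q^{(2)}(\cN+1)^{-1}\Phi'\|\,\|(1-\Delta_{x_1})^{1/2}q^{(1)}(\cN+1)\Psi\| . \]
By Lemma \ref{lem:qf} a), $\|\cW_4\Psi\|\le CN^{-1/2}(1+\tr(1-\Delta)\gamma)^{3/2}$. The proposition now follows from (\ref{eq:mom}) and (\ref{eq:kin}).
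\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Proposition \ref{prop:norm}, replacing $\psi_{N,t}$ by $J_t\chi_t$ changes the expectation of an operator of norm one by at most $Ce^{K|t|}N^{-1/2}$. Theorem \ref{thm:main} is therefore a consequence of the following time-independent statement.

\begin{prop}\label{prop:static}
Let $\ph\in\fh$ be a unit vector, let $\chi\in\cF_\perp$ be quasi-free, and let $\Psi=J\chi$. Let $\Lambda$ dominate $O_1,\dots,O_k$. Define $\cO_j$, $v_j$, $\Sigma$, $\lambda$ and $G$ as in the introduction, with $\ph,L$ in place of $\ph_t,L_t$. Assume that
\[ R:=\|\Lambda^{3/2}\ph\|^2+\tr\Lambda\gamma+\lambda^{-1}<\infty . \]
Then (\ref{eq:main}) holds for the expectation $\la\Psi,\cdot\,\Psi\ra$, with $CR^\kappa$ in place of $C_t$, and so does (\ref{eq:convex}) if the $O_j$ commute. Here $C$ and $\kappa$ depend only on $k$.
\end{prop}

The rest of this section is the proof of the proposition. We write $\eps=N^{-1/2}$, $\la\tau\ra=(1+|\tau|^2)^{1/2}$ and $\wt O_j=O_j-\la\ph,O_j\ph\ra$, so that $v_j=\wt O_j\ph$. The notation $a\lesssim b$ means $a\le CR^Cb$, where $C$ depends only on $k$ and on the orders $m,\alpha$ of the weights and derivatives involved. For given $k$ only finitely many orders are used. Steps 1--3 do not use that $\lambda>0$, and in these steps the term $\lambda^{-1}$ may be omitted from $R$.

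\medskip

{\it Step 1: truncation.} Decompose
\begin{equation}\label{eq:split}
\Psi=p^{(1)}\Psi+\eps\,(\Lambda^{-1/2})^{(1)}\Psi',\qquad \Psi'=\eps^{-1}(\Lambda^{1/2}q)^{(1)}\Psi .
\end{equation}
We regard $p^{(1)}\Psi$ and $\Psi'$ as vectors in $\fK\otimes\fh^{N-1}$ with $\fK=\fh$. By (\ref{eq:mom}) and Lemma \ref{lem:qf} a),
\begin{equation}\label{eq:apriori} \|\Psi\|_m+\|p^{(1)}\Psi\|_m+\|\Psi'\|_m\lesssim1 . \end{equation}
Let $\Pi=1(\eps\Lambda\le1)$, $A_j=\Pi\wt O_j$ and $\cA_j=\eps\,d\Gamma(A_j)$. The operators $\cO_j$ and $\cA_j$ commute with the projection $\Gamma(\Pi)$ and coincide on its range. By (\ref{eq:split}),
\[ \|(1-\Gamma(\Pi))\Psi\|^2\le N\|(1-\Pi)^{(1)}\Psi\|^2\le2N\eps^3\|\Lambda^{3/2}\ph\|^2+2\eps\|\Psi'\|^2\lesssim\eps . \]
It is therefore enough to prove the proposition with $\cA_j$ in place of $\cO_j$. We do not change $v_j$ or $\Sigma$. The characteristic function of the $\cA_j$ is
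\[ M(\tau)=\la\Psi,e^{i\tau_1\cA_1}\cdots e^{i\tau_k\cA_k}\Psi\ra=\la\Psi,\Gamma(u(\tau))\Psi\ra,\qquad u(\tau)=e^{i\eps\tau_1A_1}\cdots e^{i\eps\tau_kA_k} . \]
We will compare it with $M_\infty(\tau)=e^{-\tau\cdot\Sigma\tau/2}$.

\medskip

{\it Step 2: one-particle expansions.} For a positive function $F$ of $\tau$ and $\Lambda$, let $\cR(F)$ denote any operator $X(\tau)$ which commutes with $\Lambda$ and satisfies $\|F^{-1}\partial_\tau^\alpha X\|\lesssim1$ for all $\tau\in\R^k$ and every multi-index $\alpha$. In matrix elements of such an operator, powers of $\Lambda$ can be distributed freely between the two vectors. Put $z=\eps\la\tau\ra\Lambda$, $j\wedge l=\min(j,l)$ and $j\vee l=\max(j,l)$. We claim that
\begin{equation}\label{eq:u}
u=\cR(1),\qquad u=1+\cR(z),\qquad u=1+i\eps\sum_l\tau_l\wt O_l+\cR(z^2)
\end{equation}
and
\begin{equation}\label{eq:du}
\begin{gathered}
\eps^{-1}\partial_ju=\cR(\Lambda),\qquad \eps^{-1}\partial_ju=i\wt O_j+\cR(\Lambda z),\\
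\eps^{-1}\partial_ju=i\wt O_j-\eps\sum_l\tau_l\wt O_{j\wedge l}\wt O_{j\vee l}+\cR(\Lambda z^2).
\end{gathered}
\end{equation}
On the range of $\Pi$ these are Taylor expansions: there $\|(\eps\Lambda)^{-|\alpha|}\partial^\alpha u\|\lesssim1$ and $\eps\Lambda\le1$. On the range of $1-\Pi$ we have $u=1$ and $\eps\Lambda\ge1$, so the terms containing $\wt O_l$ can be absorbed in the remainders.

We draw two consequences. Let $v(\tau)=\sum_j\tau_jv_j$ and
\[ d(\tau,\tau')=\eps^{-1}\|q\,u(\tau')^*u(\tau)\ph\|,\qquad d(\tau)=d(\tau,0) . \]
Put $b=\la\tau\ra+\la\tau'\ra$. For $\sigma$ on the segment from $\tau'$ to $\tau$, the operator $\eps^{-1}u(\tau')^*\partial_ju(\sigma)-i\wt O_j$ is bounded, up to a factor $\lesssim1$, by $\Lambda\min(1,\eps b\Lambda)\le(\eps b)^{1/2}\Lambda^{3/2}$. Applying it to $\ph$ and integrating along the segment, we get
\begin{equation}\label{eq:dist}
\big|d(\tau,\tau')-\|v(\tau-\tau')\|\big|\lesssim\eps^{1/2}(\la\tau\ra+\la\tau'\ra)^{1/2}|\tau-\tau'| .
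\end{equation}

Next, $\partial_j\Gamma(u)=\Gamma(u)d\Gamma(Z_j)$ with $Z_j=u^*\partial_ju$. By (\ref{eq:u}) and (\ref{eq:du}), $Z_j$ is of each of the forms $\cR(1)$, $\cR(\eps\Lambda)$ and $i\eps\wt O_j+\cR(\eps\Lambda z)$. The last form gives $N|\la\ph,\partial^\alpha Z_j\ph\ra|\lesssim\la\tau\ra$. By the first two forms and Lemma \ref{lem:one}, it follows that $\|d\Gamma(\partial^\alpha Z_j)\Phi\|_m\lesssim\la\tau\ra\|\Phi\|_{m+1}$ on $\fK\otimes\fh^n$, for $n\in\{N-1,N\}$. Now $\Gamma(u)^*\partial^\alpha\Gamma(u)$ is a sum of products of at most $|\alpha|$ such operators. Hence (\ref{eq:decay}) yields, on the same spaces,
\begin{equation}\label{eq:der}
|\la\Phi',\partial^\alpha\Gamma(u(\tau))\Phi\ra|\lesssim\frac{\la\tau\ra^{|\alpha|}}{(1+d(\tau))^m}\,\|\Phi'\|_m\|\Phi\|_{m+|\alpha|} .
\end{equation}

\medskip

{\it Step 3: a differential equation for $M$.} We show that $\cE_j=\partial_jM+(\Sigma\tau)_jM$ satisfies
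\begin{equation}\label{eq:stein}
|\partial^\alpha\cE_j(\tau)|\lesssim\eps\,\frac{\la\tau\ra^{2+|\alpha|}}{(1+d(\tau))^m} .
\end{equation}
For a smooth family $B(\tau)$ of bounded operators on $\fh$, define
\begin{align*}
E[B](\tau)&=\eps^{-1}\big\la\Psi,\big(B(\tau)\otimes u(\tau)^{\otimes(N-1)}\big)\Psi\big\ra,\\
\|B\|_*&=\eps^{-1}|\la\ph,B\ph\ra|+\|\Lambda^{-1/2}B\ph\|+\|\Lambda^{-1/2}B^*\ph\|+\eps\|\Lambda^{-1/2}B\Lambda^{-1/2}\| .
\end{align*}
Inserting (\ref{eq:split}) on both sides splits $E[B]$ into four terms. In each of them a bounded operator acts on the factor $\fK$, and the four operator norms add up to $\|B\|_*$. By (\ref{eq:apriori}), (\ref{eq:der}) and the Leibniz rule,
\begin{equation}\label{eq:EB}
|\partial^\alpha E[B](\tau)|\lesssim\frac{\la\tau\ra^{|\alpha|}}{(1+d(\tau))^m}\max_{\beta\le\alpha}\|\partial^\beta B(\tau)\|_* .
\end{equation}

Let $g_j$ be the vector associated with $v_j$ in Lemma \ref{lem:qf} b). Then $\|\Lambda^{1/2}g_j\|\lesssim1$, $|\Sigma_{jl}|\lesssim1$ and
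\begin{equation}\label{eq:Sg} \Sigma_{jl}=\la v_{j\wedge l},v_{j\vee l}\ra-2\re\la g_j,v_l\ra\qquad\text{for all }j,l. \end{equation}
For $l<j$ we used here that $\Sigma_{jl}=\ol{\la Lv_j,Lv_l\ra}$. Define
\[ T_j=|\ph\ra\la v_j-g_j|+|g_j\ra\la\ph|,\qquad B_j=\eps^{-1}\partial_ju+\eps(\Sigma\tau)_ju-iuT_j-iT_j^*u . \]
By the symmetry of $\Psi$, we have $\partial_jM=E[\eps^{-1}\partial_ju]$, $M=E[\eps u]$, and
\begin{equation}\label{eq:E3}
\cE_j=E[B_j]+i\la\Psi,\Gamma(u)\,\eps\,d\Gamma(T_j)\Psi\ra+i\la\eps\,d\Gamma(T_j)\Psi,\Gamma(u)\Psi\ra .
\end{equation}
From (\ref{eq:J}) and $(a(v_j-g_j)+a^*(g_j))\chi=0$ we obtain
\[ \eps\,d\Gamma(T_j)\Psi=J\big[(\eps\cS-1)a(v_j-g_j)+a^*(g_j)(\eps\cS-1)\big]\chi . \]
Since $|\eps\cS-1|\le\eps^2\cN$, this gives $\|\eps\,d\Gamma(T_j)\Psi\|_m\lesssim\eps^2$. By (\ref{eq:der}), the last two terms in (\ref{eq:E3}) obey the bound (\ref{eq:stein}). In view of (\ref{eq:EB}), it remains to prove
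\begin{equation}\label{eq:Bj} \|\partial^\beta B_j\|_*\lesssim\eps\la\tau\ra^2 . \end{equation}
We treat the terms of $\|\cdot\|_*$ in turn. Each estimate holds for all $\tau$-derivatives as well, by the definition of $\cR$.

The first formulas in (\ref{eq:u}) and (\ref{eq:du}) give $\|\Lambda^{-1/2}B_j\Lambda^{-1/2}\|\lesssim\la\tau\ra$. Since $T_j\ph=g_j$ and $T_j^*\ph=v_j-g_j$, the leading terms of $B_j\ph$ and of $B_j^*\ph$ are $\pm i(v_j-g_j-(v_j-g_j))=0$. By the second formulas, both vectors are thus of the form
\[ \cR(\Lambda z)\ph+\cR(z)g_j+T_j^*\cR(z)\ph . \]
After multiplication by $\Lambda^{-1/2}$, this has norm $\lesssim\eps\la\tau\ra(\|\Lambda^{3/2}\ph\|+\|\Lambda^{1/2}g_j\|)\lesssim\eps\la\tau\ra$. Finally, the third formulas and $v_j,g_j\perp\ph$ give
\begin{align*}
\la\ph,B_j\ph\ra={}&\eps\sum_l\tau_l\big[-\la v_{j\wedge l},v_{j\vee l}\ra+\Sigma_{jl}+\la v_l,g_j\ra+\la g_j,v_l\ra\big]\\
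&+\la\ph,\cR(\Lambda z^2)\ph\ra+\la\ph,\cR(z^2)g_j\ra+\la g_j,\cR(z^2)\ph\ra .
\end{align*}
The bracket vanishes by (\ref{eq:Sg}). The second line is $\lesssim\eps^2\la\tau\ra^2$, because $\ph$ absorbs $\Lambda^{3/2}$ and $g_j$ absorbs $\Lambda^{1/2}$. This proves (\ref{eq:Bj}) and hence (\ref{eq:stein}).

Integrating the equation $\nabla M=-\Sigma\tau\,M+\cE$ along rays, we obtain
\begin{equation}\label{eq:ray}
M(\tau)-M_\infty(\tau)=(\|\Psi\|^2-1)M_\infty(\tau)+\int_0^1e^{-(1-s^2)\tau\cdot\Sigma\tau/2}\;\tau\cdot\cE(s\tau)\,ds ,
\end{equation}
where $0\le1-\|\Psi\|^2\le\eps^2\tr\gamma$.

\medskip

{\it Step 4: the smoothed distribution.} From now on we use $\lambda>0$. By Lemma \ref{lem:qf} b),
\[ \|v(\tau)\|^2\gtrsim\|Lv(\tau)\|^2=\tau\cdot(\re\Sigma)\tau\ge\lambda|\tau|^2 . \]
Let $\ell=cR^{-C}\sqrt N$, with $c$ small and $C$ large depending on $k$. If $\ell\ge1$, then (\ref{eq:dist}) implies
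\begin{equation}\label{eq:sep} d(\tau,\tau')\gtrsim|\tau-\tau'|\qquad\text{for all }\tau,\tau'\in[-2\ell,2\ell]^k . \end{equation}
We will use the elementary inequality
\begin{equation}\label{eq:L1} \|F\|_{L^1(\R^k)}\le C\max_{|\alpha|\le k+1}\|\partial^\alpha\wh F\|_{L^1(\R^k)} . \end{equation}
It shows that $\|G\|_{L^1}+\|\nabla G\|_{L^1}\lesssim1$. If $\ell<1$, then $\eps\gtrsim1$ and the proposition is trivial. So we assume $\ell\ge1$.

In (\ref{eq:ray}), the exponential decays like a Gaussian in $\tau$ for $s\le1/2$. For $s\ge1/2$, the factor $\cE(s\tau)$ decays faster than any power, by (\ref{eq:stein}) and (\ref{eq:sep}). Differentiating under the integral, we conclude that
\begin{equation}\label{eq:MM} |\partial^\alpha(M-M_\infty)(\tau)|\lesssim\eps\la\tau\ra^{-k-1}\qquad\text{on }[-2\ell,2\ell]^k . \end{equation}

Fix an even Schwartz function $\eta\ge0$ on $\R$ with integral one and spectrum in $[-1,1]$. Let $\eta_\ell(x)=\ell\eta(\ell x)$ and
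\[ G_N(x)=\la\Psi,\eta_\ell(\cA_1-x_1)\cdots\eta_\ell(\cA_k-x_k)\Psi\ra . \]
Then $\int e^{i\tau\cdot x}G_N(x)dx=M(\tau)\prod_j\wh\eta(\tau_j/\ell)$. Therefore (\ref{eq:L1}) and (\ref{eq:MM}) give
\begin{equation}\label{eq:TV} \|G_N-G*\eta_\ell^{\otimes k}\|_{L^1}\lesssim\eps . \end{equation}
Moreover $\|G*\eta_\ell^{\otimes k}-G\|_{L^1}\le C\ell^{-1}\|\nabla G\|_{L^1}\lesssim\eps$. We normalize $\|f_j\|_{\rm var}=1$ and set $F_j=f_j*\eta_\ell$. Integrating $\prod_jf_j(x_j)$ against $G_N-G$ yields
\begin{equation}\label{eq:smooth}
\Big|\la\Psi,F_1(\cA_1)\cdots F_k(\cA_k)\Psi\ra-\int f_1(x_1)\cdots f_k(x_k)G(x)dx\Big|\lesssim\eps .
\end{equation}

\medskip

{\it Step 5: removing the smoothing.} Let $r_j=f_j-F_j$, and let $\mu_j$ be the Stieltjes measure of the variation function of $f_j$. Then $|f_j(x)-f_j(y)|\le\mu_j([x,y])$ for $x\le y$, and $\mu_j([a,a+1])\le3$ for all $a$. The function $\omega=C\,\eta*\la\cdot\ra^{-2}$ is comparable to $\la\cdot\ra^{-2}$, so for large $C$ we have $\omega(x)\ge\int_{|y|\ge|x|}\eta(y)dy$. For every $x\in\R$, it follows that
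\begin{equation}\label{eq:rho}
|r_j(x)|\le\int\eta_\ell(y)\,\mu_j([x-|y|,x+|y|])\,dy\le\int\omega(\ell(x-y))\,d\mu_j(y)=:\rho_j(x) .
\end{equation}
The function $\rho_j$ is bounded and continuous, has spectrum in $[-\ell,\ell]$, and satisfies $\int_a^{a+1}\rho_j\le C/\ell$ for all $a$.

We expand $f_j=F_j+r_j$ and group the terms according to the first and the last factor $r$. With every function evaluated at the operator $\cA_j$ of the same index, this gives
\begin{align*}
f_1\cdots f_k-F_1\cdots F_k={}&\sum_jF_1\cdots F_{j-1}\,r_j\,F_{j+1}\cdots F_k\\
&+\sum_{i<j}F_1\cdots F_{i-1}\,r_i\,f_{i+1}\cdots f_{j-1}\,r_j\,F_{j+1}\cdots F_k .
\end{align*}
Let $\Phi_j=F_{j+1}(\cA_{j+1})\cdots F_k(\cA_k)\Psi$ and $\Phi_i'=\ol{F_{i-1}}(\cA_{i-1})\cdots\ol{F_1}(\cA_1)\Psi$. Since $|f_j|\le1$ and $|r_j|\le\min(2,\rho_j)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\la\Psi,(f_1\cdots f_k-F_1\cdots F_k)\Psi\ra|\le2\sum_{i\le j}\la\Phi_i',\rho_i(\cA_i)\Phi_i'\ra^{1/2}\la\Phi_j,\rho_j(\cA_j)\Phi_j\ra^{1/2} .
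\end{equation}
We claim that
\begin{equation}\label{eq:anti} \la\Phi_j,\rho_j(\cA_j)\Phi_j\ra\lesssim\eps . \end{equation}
Reversing the order of the observables changes neither $R$ nor $\ell$, so the same bound then holds for the factors containing $\Phi_i'$. Thus (\ref{eq:smooth}), (\ref{eq:CS}) and (\ref{eq:anti}) imply (\ref{eq:main}).

To prove (\ref{eq:anti}), fix $\zeta$ with $\wh\zeta\in C_c^\infty((-1,1))$ and $\sum_{n\in\Z}\wh\zeta(\cdot-n)=1$. A bounded continuous function $H$ with spectrum in $[-\ell,\ell]$ can be written as
\[ H(x)=\sum_{|n|\le2\ell}e^{inx}H^{[n]}(x),\qquad H^{[n]}(x)=\int e^{-iny}H(y)\zeta(x-y)\,dy , \]
and each $H^{[n]}$ has spectrum in $[-1,1]$. For the functions that we need,
\begin{equation}\label{eq:pieces}
1^{[n]}=\delta_{n,0},\qquad \|\rho_j^{[n]}\|_\infty\le C/\ell,\qquad \|F_j^{[n]}\|_\infty\le C/\la n\ra .
\end{equation}
The last bound follows by integration by parts, since $|F_j|\le1$ and $\int_a^{a+1}|F_j'|\le1$ for all $a$.

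Let $H_1,\dots,H_k$ be such functions. We insert their decompositions in $H_1(\cA_1)\cdots H_k(\cA_k)\Psi$ and move all exponentials to the left. With $w_j=e^{i\eps n_{j+1}A_{j+1}}\cdots e^{i\eps n_kA_k}$, this gives
\[ \prod_{j=1}^kH_j(\cA_j)\,\Psi=\sum_{n\in\Z^k\cap[-2\ell,2\ell]^k}\Gamma(u(n))\Psi_n,\qquad \Psi_n=\prod_{j=1}^kH_j^{[n_j]}\big(d\Gamma(\eps w_j^*A_jw_j)\big)\,\Psi , \]
where the products are ordered by increasing $j$. Since $w_j$ commutes with $\Lambda$, we have $\|A_jw_j\ph\|+\eps\|A_j\|\lesssim1$, uniformly in $n$. So Lemma \ref{lem:band} yields $\|\Psi_n\|_m\lesssim\prod_j\|H_j^{[n_j]}\|_\infty$. We now take a second family $\wt H_1,\dots,\wt H_k$ and apply (\ref{eq:decay}), with $m=2k$, to the unitaries $u(n')^*u(n)$. By (\ref{eq:sep}),
\[ \Big|\Big\la\prod_{l=1}^k\wt H_l(\cA_l)\Psi,\prod_{l=1}^kH_l(\cA_l)\Psi\Big\ra\Big|\lesssim\prod_{l=1}^k\;\sum_{n,n'\in\Z}\frac{\|\wt H_l^{[n']}\|_\infty\|H_l^{[n]}\|_\infty}{\la n-n'\ra^2} . \]
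We choose $(\wt H_l,H_l)$ equal to $(1,1)$ for $l<j$, to $(1,\rho_j)$ for $l=j$, and to $(F_l,F_l)$ for $l>j$. By (\ref{eq:pieces}), the factors with $l<j$ equal one, and the factor with $l=j$ is at most $C/\ell\lesssim\eps$. By Young's inequality, each factor with $l>j$ is at most $C\sum_n\la n\ra^{-2}$. This proves (\ref{eq:anti}).

\medskip

{\it Step 6: convex sets.} Suppose that the $O_j$ commute. Then $\la v_i,v_j\ra$ is real, and by (\ref{eq:Sg}) so is $\Sigma$. We use the classical smoothing argument, as in \cite{BR}. Let $\nu$ be the difference between the joint spectral measure of $\cA_1,\dots,\cA_k$ in $\Psi$ and the Gaussian measure $G\,dx$. By (\ref{eq:TV}), $\beta:=\|\nu*\eta_\ell^{\otimes k}\|_{L^1}\lesssim\eps$. Let $\delta$ be the supremum of $|\nu(\cC)|$ over convex Borel sets. Choose $r=C/\ell$ so that $\eta_\ell^{\otimes k}$ gives mass $3/4$ to the ball $|y|<r$.

For convex $\cC$, the sets $\cC_+=\{x:\dist(x,\cC)<r\}$ and $\cC_-=\{x:\dist(x,\cC^c)>r\}$ are convex. If $|y|<r$, then $\cC_--y\subset\cC\subset\cC_+-y$, and these sets differ from $\cC$ only within distance $2r$ of $\partial\cC$. That neighbourhood of $\partial\cC$ has Gaussian measure at most $Cr\lambda^{-1/2}$ \cite[Corollary 3.2]{BR}. Hence
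\[ \beta\ge\pm\int\eta_\ell^{\otimes k}(y)\,\nu(\cC_\pm-y)\,dy\ge\frac34\big(\pm\nu(\cC)-Cr\lambda^{-1/2}\big)-\frac\delta4 . \]
Taking the supremum over $\cC$ and over both signs gives $\delta\le2\beta+Cr\lambda^{-1/2}\lesssim\eps$. This completes the proof of Proposition \ref{prop:static} and of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

We fix $t$ and keep the notation of Section \ref{sec:main}, except that now $\ell=N^{1/6}$. Constants may depend on everything but $N$ and the $f_j$. By the Weyl relations,
\[ \la\chi,e^{i\tau_1\phi(v_1)}\cdots e^{i\tau_k\phi(v_k)}\chi\ra=\la\Omega,e^{i\tau_1\phi(Lv_1)}\cdots e^{i\tau_k\phi(Lv_k)}\Omega\ra=M_\infty(\tau) . \]

{\it Upper bound.} By Proposition \ref{prop:norm} and Step 1, we may replace $\psi_{N,t}$ by $\Psi$ and $\cO_{j,t}$ by $\cA_j$. Let $\sigma(\tau)=\|Lv(\tau)\|$, so that $\sigma(\tau)^2=\tau\cdot(\re\Sigma)\tau$. Since $\eps\ell^3=1$, (\ref{eq:dist}) shows that $\sigma(\tau)\le C(1+d(\tau))$ on $[-\ell,\ell]^k$. On this cube, (\ref{eq:der}), (\ref{eq:stein}) and (\ref{eq:ray}) therefore give
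\begin{equation}\label{eq:degM}
|M|+|M_\infty|\le\frac{C}{(1+\sigma)^2},\qquad |M-M_\infty|\le\frac{C\eps\la\tau\ra^3}{(1+\sigma)^2} .
\end{equation}
As a function of $\tau_j$, $\sigma^2$ is a non-negative quadratic polynomial with leading coefficient $\Sigma_{jj}>0$. Hence, uniformly in the other variables,
\begin{equation}\label{eq:line} \int_\R(1+\sigma(\tau))^{-2}d\tau_j\le C . \end{equation}

Normalize $\|f_j\|_{L^1}+\Var(f_j;\R)=1$, and define $F_j=f_j*\eta_\ell$ and $\rho_j$ as in (\ref{eq:rho}). Their Fourier transforms are supported in $[-\ell,\ell]$, with $|\wh F_j(\tau)|\le C/\la\tau\ra$ and $|\wh\rho_j|\le C/\ell$. The error for the smoothed functions $F_1,\dots,F_k$ is at most
\[ C\int_{[-\ell,\ell]^k}\frac{\eps\la\tau\ra^3}{(1+\sigma(\tau))^2}\prod_{j=1}^k\frac{d\tau_j}{\la\tau_j\ra}\le C\eps\ell^2(\log N)^{k-1} . \]
Here we split the cube according to the largest coordinate $|\tau_j|$, used $\la\tau\ra^3/\la\tau_j\ra\le C\ell^2$, and integrated first over $\tau_j$ with (\ref{eq:line}).

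To remove the smoothing we use (\ref{eq:CS}). The quantity $\la\Phi_j,\rho_j(\cA_j)\Phi_j\ra$ is an expectation of the same type for the family $O_k,\dots,O_{j+1},O_j,O_{j+1},\dots,O_k$, to which (\ref{eq:degM}) and (\ref{eq:line}) also apply. We write it as a Fourier integral and integrate first over the frequency of $\rho_j$. This gives the bound $C\ell^{-1}(\log N)^{2(k-j)}$. Similarly, $\la\Phi_i',\rho_i(\cA_i)\Phi_i'\ra\le C\ell^{-1}(\log N)^{2(i-1)}$. So (\ref{eq:CS}) is at most $C\ell^{-1}(\log N)^{k-1}$. The same argument applies with $\chi$, $\phi(v_j)$ and $M_\infty$ in place of $\Psi$, $\cA_j$ and $M$. Since $\eps\ell^2=\ell^{-1}=N^{-1/6}$, we obtain (\ref{eq:deg}).

\medskip

{\it Lower bound.} Let $t=0$. Choose a unit vector $e\perp\ph$, and set
\[ O_1=|e\ra\la\ph|+|\ph\ra\la e|,\qquad O_2=O_1+|e\ra\la e| . \]
Then $v_1=v_2=e$, and all entries of $\Sigma$ equal one. A Taylor expansion gives
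\[ \la\ph,e^{is_1O_1}e^{is_2O_2}\ph\ra=1-\tfrac12(s_1+s_2)^2-i\big(\tfrac12s_1s_2^2+\tfrac16s_2^3\big)+O(|s|^4) . \]
For large $N$, $M(\tau)$ is the $N$-th power of this expression at $s=\eps\tau$. For $|\tau|\le2\ell$ we find
\[ M(\tau)=\exp\Big(-\tfrac12(\tau_1+\tau_2)^2-i\eps\big(\tfrac12\tau_1\tau_2^2+\tfrac16\tau_2^3\big)+O(N^{-1/3})\Big) . \]
Take a Schwartz function $F\ne0$ such that $\wh F\ge0$ is supported in $[0,1]$. Let $f_1(x)=F(-\ell x)$ and $f_2(x)=F(\ell x)$. We substitute $\tau_1=x-\ell y$ and $\tau_2=\ell y$ in the Fourier representation. By dominated convergence,
\begin{align*}
\ell\,e_N(f_1,f_2)&=\frac1{4\pi^2}\int\wh F(y-x/\ell)\,\wh F(y)\,(M-M_\infty)(x-\ell y,\ell y)\,dxdy\\
&\longrightarrow\frac1{4\pi^2}\int\wh F(y)^2\,e^{-x^2/2}\big(e^{iy^3/3}-1\big)\,dxdy
\end{align*}
as $N\to\infty$. The limit has positive imaginary part, so $|e_N(f_1,f_2)|\ge c/\ell$ for large $N$. On the other hand, $f_j=\int f_j'(a)1_{[a,\infty)}\,da$ and $\|f_j'\|_{L^1}=\|F'\|_{L^1}$. Hence
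\[ |e_N(f_1,f_2)|\le\|F'\|_{L^1}^2\sup_{a_1,a_2}|e_N(1_{[a_1,\infty)},1_{[a_2,\infty)})| . \]
Spectral projections of half-lines are strong limits of spectral projections of bounded intervals, and (\ref{eq:deg-low}) follows. \qed

\appendix

\section{Application to ground states}\label{app}

Let $\psi_N$ be the ground state of a trapped mean field Hamiltonian satisfying Assumptions 1--3 of \cite{BP}, and let $\ph$ be the Hartree minimizer. These assumptions allow for bounded interactions of positive type and for the repulsive Coulomb potential. By \cite{BPS} (see \cite[Section 2.3]{BP}), for every $a\ge0$,
\begin{equation}\label{eq:gs} \Big\|J^*\psi_N-\sum_{l=0}^aN^{-l/2}\chi_l\Big\|\le C_aN^{-(a+1)/2}, \end{equation}
where $\chi_0$ is quasi-free and the $\chi_l$ are independent of $N$, with $\|\chi_l\|_m<\infty$ for all $m$. Taking $a=0$ and using Proposition \ref{prop:static}, we see that (\ref{eq:main}) and (\ref{eq:convex}) also hold for $\psi_N$, with rate $N^{-1/2}$, for bounded observables with non-degenerate covariance.

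One can go beyond this order. Let $O$ be bounded and self-adjoint with $qO\ph\ne0$, and let $\cB_N=N^{-1/2}(d\Gamma(O)-\E_{\psi_N}d\Gamma(O))$. Theorem 1 of \cite{BP} provides $\sigma>0$ and polynomials $P_j$ such that the functions $b_a(x)=\sum_{j\le a}N^{-j/2}P_j(x)e^{-x^2/(2\sigma^2)}$ satisfy, for $g\in L^1(\R)$,
\begin{equation}\label{eq:weak}
\Big|\E_{\psi_N}g(\cB_N)-\int g\,b_a\Big|\le C_aN^{-(a+1)/2}\int|\wh g(\tau)|\la\tau\ra^{3a+4}d\tau .
\end{equation}
It is asked in \cite{BP} whether this expansion also holds for probabilities of intervals. If $O$ is a projection, it fails for $a\ge1$, by the lattice argument in the proof of Corollary \ref{cor:BE}. Under Cram\'er's condition the answer is positive.

\begin{prop}
Assume that $\limsup_{|s|\to\infty}|\la\ph,e^{isO}\ph\ra|<1$. Then for every $a\ge0$ there is $C_a$ such that, for all intervals $I$,
\[ \Big|\P_{\psi_N}(\cB_N\in I)-\int_Ib_a\Big|\le C_aN^{-(a+1)/2} . \]
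\end{prop}

\begin{proof}
Since $\cN\le N$ on $\fh^N$, (\ref{eq:gs}) with $a=2m$ gives $\|\psi_N\|_m\le C_m$. The assumption implies $\|qe^{isO}\ph\|\ge c\min(|s|,1)$. Hence (\ref{eq:decay}) gives, for every $m$,
\begin{equation}\label{eq:cramer} |\E_{\psi_N}e^{i\tau\cB_N}|\le C_mN^{-m}\qquad\text{for all }|\tau|\ge N^{1/12} . \end{equation}
As $\|\cB_N\|\le C\sqrt N$ and $b_a$ has Gaussian tails, we may assume that $N$ is large and $I\subset[-N,N]$. Choose smooth functions $0\le g_-\le1_I\le g_+\le1$ with $\|g_+-g_-\|_{L^1}\le N^{-a-1}$ and $\|\wh g_\pm\|_{L^1}\le N^{c}$, where $c$ depends only on $a$. It is enough to prove the bound with $g=g_\pm$ in place of $1_I$.

With a smooth cutoff, split $g=g_1+g_2$, where $\wh g_1$ is supported in $|\tau|\le2N^{1/12}$ and $\wh g_2$ in $|\tau|\ge N^{1/12}$. We apply (\ref{eq:weak}) to $g_1$, at an order $a'\ge a$. The error is at most $C_{a'}N^{c-a'/4}$, which is $O(N^{-(a+1)/2})$ for large $a'$. Both $\E_{\psi_N}g_2(\cB_N)$ and $\int g_2b_{a'}$ decay faster than any power of $N$, by (\ref{eq:cramer}) and the Gaussian decay of $\wh b_{a'}$. Finally, $\|b_{a'}-b_a\|_{L^1}\le CN^{-(a+1)/2}$.
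\end{proof}

\end{document}
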